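\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\La}{\Lambda}
\newcommand{\sk}{\mathsf s}
\newcommand{\jb}{\bar\jmath}
\newcommand{\jh}{\hat\jmath}

\title{Asymptotic freedom from the TBA of the low energy\\ $AdS_4\times\CP^3$ string theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine how the Thermodynamic Bethe Ansatz (TBA) of the $\CP^{N-1}\times U(1)$ sigma model approaches its ultraviolet fixed point. For every $N\ge2$ we prove that the effective central charge is $2N-1-3(N-1)/\ell+O(\ell^{-1-\beta})$, where $\ell=\ln(1/mR)$ and $\beta>0$. The logarithmic term is the one expected from one-loop running. For the $AdS_4\times\CP^3$ string the result is $7-9/\ell$. It is the case $p=\infty$ of a formula, uniform in the level $p$, for the crossover between the sigma model and the perturbed cosets $(\CP^{N-1})_p\times U(1)$. The proof compares the TBA with an explicit solution of the two-dimensional Toda equations. On the way we solve the stationary Y-system for all $N$ and $p$ and prove the dilogarithm sum-rule conjectured by Fabbri, Fioravanti, Piscaglia and Tateo.
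\end{abstract}

\section{Introduction}

The TBA \cite{Zam} is the standard link between a factorised S-matrix and a short-distance field theory. The link is hardest to establish for asymptotically free sigma models, because their TBA has infinitely many nodes and the fixed point is approached only logarithmically.

This paper concerns the $\CP^{N-1}$ model coupled to a massless Dirac fermion, at the integrable point identified by Basso and Rej \cite{BR}. For $N=4$ it is the low energy limit \cite{AM} of the $AdS_4\times\CP^3$ string found by Bykov \cite{By}. Fabbri, Fioravanti, Piscaglia and Tateo \cite{FFPT} derived its TBA for $N=4$ and extended the equations to every $N$ and to a finite level $p$. Write the vacuum energy on a circle of length $R$ as $-\pi c_p(r)/6R$, with $r=mR$, and set $\ell=\ln(1/r)$. Their main result is the ultraviolet value
\begin{equation}\label{coset}
{\bf c}_{(N,p)}=\frac{p\,(N^2-1)}{p+N}-\frac{p\,N(N-2)}{p+N-1}=2N-1-\frac{3N(N-1)}{p}+O(p^{-2}).
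\end{equation}
It rests on a dilogarithm sum-rule found numerically, and the value $2N-1$ arises by sending $p\to\infty$ after $r\to0$. The sigma model is the opposite order of limits. There the Y-functions have no finite plateau, and the sum-rule does not say how $2N-1$ is reached.

We take the equations of \cite{FFPT} as given and prove the following for every $N\ge2$.
\begin{itemize}
\item[(I)] For $2\le p<\infty$ and $r>0$ the ground-state TBA has a unique solution. The function $c_p(r)$ is non-increasing in $r$ and non-decreasing in $p$, and it tends to (\ref{coset}) as $r\to0$.
\item[(II)] There is $\beta=\beta(N)>0$ such that, for any fixed $\varepsilon>0$ and uniformly in $p\ge\varepsilon\ell$,
\begin{equation}\label{main}
c_p(r)=2N-1-\frac{3N(N-1)}{p}\coth\frac{N\ell}{p}+O(\ell^{-1-\beta})\qquad(\ell\to\infty).
\end{equation}
\item[(III)] As $p\to\infty$ at fixed $r$, the solution converges to a solution of the untruncated TBA, and
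\begin{equation}\label{sigma}
c_\infty(r)=2N-1-\frac{3(N-1)}{\ell}+O(\ell^{-1-\beta}).
\end{equation}
\end{itemize}

The idea of comparing a TBA with one-loop running at fixed $\ell/p$ is due to Fateev, Onofri and Zamolodchikov \cite{FOZ}, who treated the sausage model. That model was analysed further in \cite{ABR,BKL}. For the present theory, Basso and Rej \cite{BR} tested the S-matrix at zero temperature and large chemical potential, where the Bethe equations are linear. Fateev \cite{Fa} studied its deformation in the same way, and obtained ultraviolet asymptotics of the central charge from reflection amplitudes. We claim no priority for (\ref{main}) and (\ref{sigma}) as field-theoretical predictions. What is new, to our knowledge, is that they are derived from the non-linear TBA, in every rank and with control of the error. Uniqueness for other TBA systems was proved in \cite{HR}. Our analytic tools are versions of Agmon's weighted estimates \cite{Ag} and of Pohozaev's identity \cite{Po}.

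Section 2 puts the TBA in a convex form, and Section 3 solves the stationary Y-system. Statement (I) is proved in Section 4. Section 5 constructs an approximate solution from the Toda equations, and Section 6 uses it to prove (II) and (III). Section 7 compares the results with perturbation theory. The kernels and the lattice estimates are collected in two appendices. Constants in $\lesssim$ and $O(\cdot)$ depend only on $N$ and $\varepsilon$, except where $p$ is said to be fixed.

\section{The TBA in universal form}

Set $x=N\theta/\pi$, $a=N\ell/\pi$ and $D(x)=r\cosh\theta$, so that $D$ is of order one at $x=\pm a$. Let $A$ and $C=2-A$ be the incidence and Cartan matrices of $SU(N)$. Put $e=e_1+e_{N-1}=C(1,\dots,1)^T$. The kernels $\sk$ and $G$ have Fourier transforms
\[
\hat\sk(q)=\frac1{2\cosh q},\qquad \hat G(q)=(2\cosh q-A)^{-1}.
\]
Both are positive, since $\sk(x)=1/(4\cosh\frac{\pi x}2)$ and $\hat G=\sum_k\hat\sk^{\,k+1}A^k$.

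For the magnons ($1\le b\le N-1$, $1\le j\le p-1$) write $\La_{b,j}=\ln(1+Y_{b,j})$ and $L_{b,j}=\ln(1+1/Y_{b,j})$, and let $\La_j,L_j$ be the vectors with these components. In the ground state the two massive functions coincide, $Y_0=\bar Y_0$, and we write $\La_*=\ln(1+Y_0)$. The universal TBA of \cite{FFPT} then reads
\begin{equation}\label{tba}
\ln Y_j=\sk*(\La_{j-1}+\La_{j+1}-AL_j),\qquad \ln Y_0=-D+\tfrac12\,e\cdot G*\La_1,
\end{equation}
with $\La_0=\La_*e$ and $\La_p=0$, and
\begin{equation}\label{cdef}
c_p(r)=\frac6{\pi^2}\int r\cosh\theta\,\La_*\,d\theta .
\end{equation}
At finite $p$, a solution means a real solution with bounded $\ln Y_{b,j}$.

Consider fields $f=(f_*,f_1,\dots,f_{p-1})$, always with $f_0=f_*e$ and $f_p=0$. The massive component is placed at $j=0$, and $e_*$ is the corresponding unit vector. Let $\nabla f_j=f_{j+1}-f_j$ and $\nabla^2f_j=\nabla f_j-\nabla f_{j-1}$, and define
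\begin{gather*}
(Kf)_j=f_j-CG*f_j-G*\nabla^2f_j,\qquad (Kf)_*=2f_*-e\cdot G*f_1,\\
U(\La)=\sum_{b,j}{\rm Li}_2(e^{-\La_{b,j}})+2\,{\rm Li}_2(e^{-\La_*}).
\end{gather*}
The function $U$ is convex, and $\partial U/\partial\La_{b,j}=-L(\La_{b,j})$ with $L(\La)=-\ln(1-e^{-\La})$. Since $\ln Y=\La-L$, solving (\ref{tba}) for $L_j$ turns it into
\begin{equation}\label{grad}
\cR(\La)\equiv K\La+U'(\La)+2De_*=0 .
\end{equation}
The operator $K$ is a constant diagonal matrix minus the convolution with a kernel $H(x)$. This kernel is even and symmetric, and couples only equal or adjacent $j$. It satisfies $|H|+|H'|\lesssim e^{-2\gamma|x|}$ with $\gamma=\pi/3N$. Appendix A shows that, uniformly in $p$,
\begin{equation}\label{coer}
\|f\|_K^2\equiv\langle f,Kf\rangle\ \gtrsim\ \cN(f)\equiv\sum_{j=0}^{p-1}\Big[\iint e^{-\gamma|x-x'|}|f_j(x)-f_j(x')|^2+\|\nabla f_j\|^2\Big].
\end{equation}
Here $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ involve an integral over $x$ and a sum over nodes. At fixed $p$, the condition $f_p=0$ gives $\|f\|\lesssim\|f\|_K$.

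A \emph{trial field} $\La^0$ has magnon components that are smooth, bounded, and bounded below by a positive constant. Its massive component is defined by the second equation in (\ref{tba}), so that $\cR_*(\La^0)=0$. Let $\La$ be a solution, $\delta=\La-\La^0$, and $w(x,j)>0$ a weight. Pairing $\cR(\La)-\cR(\La^0)$ with $w^2\delta$ gives
\begin{equation}\label{agmon}
\|w\delta\|_K^2+\cM_w=-\langle w^2\delta,\cR(\La^0)\rangle+\frac12\sum_{\mu,\nu}\iint H_{\mu\nu}(x-x')\big(w_\mu(x)-w_\nu(x')\big)^2\delta_\mu(x)\delta_\nu(x'),
\end{equation}
where $\mu,\nu$ label the nodes and $\cM_w=\langle w^2\delta,U'(\La)-U'(\La^0)\rangle\ge0$.

Fix $p$ and take $w=e^{-\epsilon|x|}$. The last term of (\ref{agmon}) is $O(\epsilon^2\|w\delta\|^2)$ and can be absorbed on the left. Letting $\epsilon\to0$, we find that $\delta\in L^2$ whenever $\cR(\La^0)\in L^2$, with
\begin{equation}\label{fixedp}
\|\delta\|_K^2+\cM_1\lesssim\|\cR(\La^0)\|^2\qquad(p\text{ fixed}).
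\end{equation}
Taking for $\La^0$ a second solution proves uniqueness.

\section{The stationary Y-system and the sum-rule}

Let $\cL$ be the Rogers dilogarithm. For $Y_0=0$ the constant solution is known \cite{Ki,KNS}. With $\varphi=\pi/(p+N)$ it is $\La^z_j=Ct^z_j=\ln(1+z_j)$, $\La^z_*=0$, where
\begin{equation}\label{z}
t^z_{b,j}=\sum_{i\le b<k\le N}\ln\frac{\sin(j+k-i)\varphi}{\sin(k-i)\varphi},\qquad
z_{b,j}=\frac{\sin j\varphi\,\sin(j+N)\varphi}{\sin b\varphi\,\sin(N-b)\varphi}.
\end{equation}
It satisfies $-\nabla^2t^z_j=L(\La^z_j)$ and Kirillov's identity \cite{Ki,Na}
\begin{equation}\label{kir}
\frac6{\pi^2}\sum_{b,j}\cL\Big(\frac{z_{b,j}}{1+z_{b,j}}\Big)=\frac{p(N-1)(p-1)}{p+N}.
\end{equation}

We now switch on the massive nodes. Put $n=p+N-1$ and $\psi=\pi/n$. For a partition $\lambda$ with at most $N-1$ rows let
\[
d(\lambda)=\prod_{1\le i<k\le N-1}\frac{\sin(\lambda_i-\lambda_k+k-i)\psi}{\sin(k-i)\psi}.
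\]
This $SU(N-1)_p$ quantum dimension is the Schur function of the variables $e^{i\psi(N-2k)}$, $1\le k\le N-1$. Adjoin one more variable $\xi>0$, and let $Q_{b,s}$ be the Schur function of the $b\times s$ rectangle in these $N$ variables. The branching rule gives $Q_{0,s}=1$, $Q_{N,s}=\xi^s$ and
\begin{equation}\label{Q}
Q_{b,s}=\sum_{m=0}^s\xi^{s-m}\,d(s^{b-1},m),\qquad 1\le b\le N-1 .
\end{equation}
All terms are positive for $s\le p$. Rectangular Schur functions obey the Q-system \cite{KNS}
\begin{equation}\label{Qsys}
Q_{b,s}^2=Q_{b,s+1}Q_{b,s-1}+Q_{b+1,s}Q_{b-1,s}.
\end{equation}

Since $\sin(n-k)\psi=\sin k\psi$, the function $d$ is invariant under $\lambda\to(\lambda_2,\dots,\lambda_{N-1},\lambda_1-p)$. Hence $d(p^{b-1},m)=d(m)$ and $d(p)=1$. Conjugation gives $d(s^{N-2},m)=d(s-m)$. It follows that $Q_{b,p}$ has the same value $S$ for all $1\le b\le N-1$, and that
\[
S=1+\xi Q_{1,p-1}=\xi^p+Q_{N-1,p-1}.
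\]
Define $T_{b,j}=\xi^{-b(p-j)/N}Q_{b,p-j}$ and
\begin{equation}\label{y}
y_{b,j}=\frac{T_{b,j-1}T_{b,j+1}}{T_{b-1,j}T_{b+1,j}},\qquad y_0=\xi^{n/N}T_{1,1},\qquad \bar y_0=\xi^{-n/N}T_{N-1,1}.
\end{equation}
Then $1+y_0=S$ and $1+\bar y_0=\xi^{-p}S$, so that $C\ln T_0=\ln(1+y_0)\,e_1+\ln(1+\bar y_0)\,e_{N-1}$. Call this vector $\La_0$. By (\ref{Qsys}), $\La_j=C\ln T_j$ and $L_j=-C^{-1}\nabla^2\La_j$. Thus (\ref{y}) solves the stationary Y-system for every $\xi$. At $\xi=1$ it is a constant solution $\La^y$ of (\ref{tba}) with $D=0$. For example, $y_0=\sum_{m<p}d(m)$.

To evaluate the dilogarithm sum we deform $\xi$, using the symmetry argument of \cite{FS}. Count the two massive nodes separately. The relations just found have the form
\[
L_\mu=\sum_\nu{\sf K}_{\mu\nu}\La_\nu-\tfrac nN\ln\xi\,(\delta_{\mu,0}-\delta_{\mu,\bar0}),
\]
with a constant symmetric matrix ${\sf K}$. We have $d\cL(y/(1+y))=\frac12(L\,d\La-\La\,dL)$, and ${\sf K}$ drops out of the sum over nodes. The remainder also vanishes, because $\ln(1+y_0)-\ln(1+\bar y_0)=p\ln\xi$ is proportional to $\ln\xi$. The sum is therefore independent of $\xi$.

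As $\xi\to\infty$, $Q_{b,s}\sim\xi^sd(s^{b-1})$. Hence $y_0$ and the $p-1$ values $y_{1,j}$ diverge, $\bar y_0\to0$, and the other rows tend to the solution (\ref{z}) for $SU(N-1)$. By (\ref{kir}),
\begin{equation}\label{sumrule}
\frac6{\pi^2}\sum_\mu\cL\Big(\frac{y_\mu}{1+y_\mu}\Big)=p+\frac{p(N-2)(p-1)}{p+N-1}=\frac{p\,(1+pN-p)}{p+N-1}.
\end{equation}
This is the sum-rule conjectured in \cite{FFPT}. The difference between (\ref{sumrule}) and (\ref{kir}) is ${\bf c}_{(N,p)}$.

\section{The ultraviolet limit at finite level}

\subsection*{Existence and monotonicity}

Consider the system
\begin{equation}\label{Tform}
t_{b,j}=\sk*\ln\big(e^{t_{b,j-1}+t_{b,j+1}}+e^{t_{b-1,j}+t_{b+1,j}}\big),\qquad
t_0=G*\La_*e,\qquad \La_*=\ln\big(1+e^{-D+e\cdot t_1/2}\big),
\end{equation}
with $t_{b,p}=t_{0,j}=t_{N,j}=0$. Given a solution, put $\ln Y_j=t_{j-1}+t_{j+1}-At_j$. Then
\[
t_j=\sk*(At_j+\La_j)=\sk*(t_{j-1}+t_{j+1}+L_j).
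\]
The first equality gives $t_j=G*\La_j$, and the two together give (\ref{tba}).

The right-hand side of (\ref{Tform}) increases with $t$ and decreases with $D$. Starting from $t=0$, the iterates increase and stay below $C^{-1}\La^y$. Their limit is the required solution. It is even in $x$. By induction on the iterates, $t$ and $\La_*$ increase with $p$ and decrease when $D$ is raised pointwise.

Applying (\ref{fixedp}) to the trial field with magnon components $\La^z_j$ shows that $\La-\La^z\in L^2$. By (\ref{tba}), its derivative is in $L^2$ too.

\subsection*{A conservation law}

Split $K=K_0+K_1$, where $K_0=\hat K(0)$ and $(K_1f)(x)=\int H(x-x')(f(x)-f(x'))\,dx'$. In terms of $t=C^{-1}\La$, define
\[
\cV(\La)=\tfrac12\La\cdot K_0\La+U(\La)=\tfrac12\sum_{j=0}^{p-1}\nabla t_j\cdot C\nabla t_j+U(\La).
\]
Let $\chi$ be a fixed smooth non-decreasing function of $x/a$, equal to $0$ for $x\le-a/2$ and to $1$ for $x\ge a/2$. Write $[f]=f(x)-f(x')$. Integration by parts gives $\langle\chi\partial_xf,K_1f\rangle=-B(f)$, where
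\[
B(f)=\frac14\iint[f]\cdot\Big\{\big(\chi'(x)+\chi'(x')\big)H(x-x')+[\chi]\,H'(x-x')\Big\}[f].
\]
Pairing (\ref{grad}) with $\chi\partial_x\La$ therefore yields
\[
\cE(\La)\equiv\int\chi'\,\big(\cV(\La)-\cV(\La^z)\big)\,dx+B(\La)=-2\int(\chi D)'\La_*\,dx .
\]
This is the usual dilogarithm manipulation, without the assumption of a plateau. The functions $(\chi D)'$ and $\frac\pi ND\,1_{x>0}$ differ by $O(r^{1/2})$ everywhere. Hence
\begin{equation}\label{poh}
\cE(\La)=-\frac{\pi^2}6\,c_p(r)+O\Big(r^{1/2}\int\La_*\,dx\Big).
\end{equation}

We next compare $\cE(\La)$ with $\cE(\La^0)$. Polarising $B$ and integrating by parts, the term of $B(\La^0+\delta)$ linear in $\delta$ is $\langle\chi'\delta,K_1\La^0\rangle-\langle\delta,[K,\chi]\partial_x\La^0\rangle$. Therefore
\begin{equation}\label{comp}
\cE(\La)-\cE(\La^0)=\langle\chi'\delta,\cR(\La^0)-2De_*\rangle-\langle\delta,[K,\chi]\partial_x\La^0\rangle+{\rm Rem}.
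\end{equation}
The remainder is $B(\delta)$ plus $\int\chi'\{\cV(\La)-\cV(\La^0)-\delta\cdot\cV'(\La^0)\}$.

By convexity, the bracket lies between $0$ and $\frac12\delta\cdot K_0\delta+\delta\cdot(U'(\La)-U'(\La^0))$. The kernel of $B$ is $O(a^{-1}e^{-3\gamma|x-x'|/2})$, and it vanishes unless the interval between $x$ and $x'$ meets $[-a/2,a/2]$. So, by (\ref{coer}), for any weight with $w=1$ on $|x|\le3a/4$,
\begin{equation}\label{rem}
|{\rm Rem}|\lesssim a^{-1}\big(\|w\delta\|_K^2+\cM_w\big)+e^{-\gamma a/8}\|\delta\|_K^2 .
\end{equation}

\subsection*{The central charge and a uniform tail bound}

Fix $p$. Take a trial field whose magnon components equal $\La^y_j$ for $|x|\le a-1$ and $\La^z_j$ for $|x|\ge a$. Its residual $\cR$ is bounded and decays exponentially away from $x=\pm a$, so the left side of (\ref{fixedp}) is $O(1)$. Moreover $\int\La_*=O(a)$. Equations (\ref{poh})--(\ref{rem}) with $w=1$ give
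\[
\tfrac{\pi^2}6c_p(r)=\cV(\La^z)-\cV(\La^y)+O(1/a).
\]
On both constant solutions $\frac12\La\cdot K_0\La=\frac12\sum_\mu\La_\mu L_\mu$, so $\cV=\sum_\mu\cL(e^{-\La_\mu})$. By (\ref{kir}) and (\ref{sumrule}), $c_p(r)\to{\bf c}_{(N,p)}$.

Now let $\La_*(\theta;u,v)$ be the solution with driving term $ue^\theta+ve^{-\theta}$. It is a translate of the solution with $r=2\sqrt{uv}$, and it decreases in $u$ and $v$. By parity,
\[
c_p(r)=\frac{12}{\pi^2}\int e^\theta\La_*(\theta;1,r^2/4)\,d\theta ,
\]
which is non-increasing in $r$. This completes the proof of (I).

The function $f(\theta)=\sup_v\La_*(\theta;1,v)=\sup_v\La_*(0;e^\theta,v)$ is non-increasing. It satisfies $\int e^\theta f=\frac{\pi^2}{12}{\bf c}_{(N,p)}\le\frac{\pi^2}{12}(2N-1)$. Hence $f(\theta)\lesssim e^{-\theta}$, and so
\begin{equation}\label{tail}
\La_*(x)\lesssim e^{-\pi(|x|-a)/N}\qquad\text{uniformly in $p$ and $r$}.
\end{equation}

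\section{The continuum limit of the Y-system}

From now on $p\ge\varepsilon\ell$ and $\ell$ is large. Regard $\zeta=x+ij$ as a point of the strip $0\le j\le p$. Where the $Y$'s are large and slowly varying, (\ref{grad}) reduces to the open Toda system for $t=C^{-1}\La$,
\begin{equation}\label{toda}
-(\partial_x^2+\partial_j^2)\,t_b=e^{-(Ct)_b}.
\end{equation}
We use this observation only to choose a trial field.

\subsection*{The Toda solution}

Let $m_b=(b-1)(N-1-b)$, and for $0<\sigma<\pi$ put
\[
\tau_b(\sigma)=\kappa_b\sin^{m_b}\!\sigma\;I_b(\sigma),\qquad I_b(\sigma)=\int_0^\sigma\sin^{b-1}(\sigma-\sigma')\sin^{N-1-b}\sigma'\,d\sigma' .
\]
The constant has three equivalent forms, the last involving Euler's beta function:
\[
\kappa_b^{-1}=(b-1)!\,(N-1-b)!\prod_{i<b<k<N}(k-i)=(N-2)!\prod_{i<b<k<N}(k-i-1)={\rm B}(b,N-b)\prod_{i\le b<k\le N}(k-i).
\]
At $\xi=1$, (\ref{Q}) is a Riemann sum, and $\psi^{b(N-b)}Q_{b,s}\to\tau_b(\sigma)$ locally uniformly as $n\to\infty$ with $s\psi\to\sigma$. Passing to the limit in (\ref{Qsys}) gives $-(\ln\tau_b)''=\tau_{b+1}\tau_{b-1}/\tau_b^2$, with $\tau_0=\tau_N=1$.

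The function
\[
\omega(\zeta)=\ln\frac{\sinh\frac{\pi}{2p}(\zeta-a)}{\sinh\frac\pi{2p}(\zeta+a)},\qquad
\omega'(\zeta)=\frac\pi p\,\frac{\sinh(\pi a/p)}{\cosh(\pi\zeta/p)-\cosh(\pi a/p)},
\]
maps our strip conformally onto $0<{\rm Im}\,\omega<\pi$. Set $\sigma={\rm Im}\,\omega$ and $h=1/|\omega'|$. Then $\sigma=\pi$ on the segment $j=0$, $|x|<a$, where the massive node is active, and $\sigma=0$ on the rest of the boundary. Invariance of the hyperbolic metric gives $h\sin\sigma=\jh\equiv\frac p\pi\sin\frac{\pi j}p$. Since $\ln h$ is harmonic and $\sum_{b'}C_{bb'}\,b'(N-b')=2$, a solution of (\ref{toda}) is
\begin{equation}\label{tc}
t^c_b=\ln\tau_b(\sigma)+b(N-b)\ln h .
\end{equation}

\subsection*{The two boundary layers}

The solution (\ref{tc}) is singular on the boundary, where it must be matched to exact lattice profiles. Along $\sigma=0$ the profile is $t^z$. Its continuum version is $t^{z,c}_b=\sum_{i\le b<k\le N}\ln\frac{\jh}{k-i}$, which also solves (\ref{toda}). We have
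\begin{equation}\label{g}
t^c=t^{z,c}+g,\qquad g_b=\ln\frac{I_b(\sigma)}{{\rm B}(b,N-b)\sin^{N-1}\sigma}=\frac{b(N-b)}{2(N+1)}\,\sigma^2+O(\sigma^4),
\end{equation}
and $g$ is an even analytic function of $\sigma$ for $|\sigma|<\pi$.

Along the segment the profile is the $p=\infty$ limit of (\ref{z}) for $SU(N-2)$, placed in the rows $2\le b\le N-2$:
\[
\tilde t_{b,j}=\sum_{i<b<k<N}\ln\frac{j+k-i-1}{k-i-1},\qquad \tilde t^c_b=\sum_{i<b<k<N}\ln\frac j{k-i-1}.
\]
Both vanish in the end rows $b=1,N-1$. We have
\begin{equation}\label{u}
t^c=\tilde t^c+u,\qquad u_b=m_b\ln\frac\jh j+\ln\frac{h^{N-1}I_b(\sigma)}{(N-2)!},
\end{equation}
and $u$ is smooth across the segment.

The value $I_b(\pi)=\int_0^\pi\sin^{N-2}\sigma'\,d\sigma'$ does not depend on $b$. The derivative $I_b'(\pi)$ vanishes for $N\ge3$, while $I_1=\sigma$ for $N=2$. Also $h$ is even in $j$, and $\partial_j\sigma=-1/h$ on the segment. Hence, for $|x|<a$,
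\begin{equation}\label{bc}
u_b(x,0)=u_*(x)\ \text{ for all }b,\qquad \partial_ju_b(x,0)=-\delta_{N,2}\,e^{-u_*}.
\end{equation}

\subsection*{The trial field}

Let $\eta(\sigma)\in[0,1]$ be smooth, equal to $0$ for $\sigma\le\pi/3$ and to $1$ for $\sigma\ge2\pi/3$. Define
\begin{equation}\label{trial}
t^0=(1-\eta)(t^z+g)+\eta\,(\tilde t+u),\qquad \La^0_j=Ct^0_j\quad(1\le j\le p-1).
\end{equation}
Put $\rho=1+\min_\pm|\zeta\mp a|$ and $\jb=\min(j,p-j)$. In a fixed large neighbourhood of the two points $\zeta=\pm a$ we interpolate smoothly to $t^z$. The component $\La^0_*$ is fixed as in Section 2. Appendix B proves that this is a trial field, and that
\begin{gather}
|\cR_j(\La^0)|\lesssim\frac1{\rho^2\,\jb},\qquad
\La^0_*=\begin{cases}u_*+O(\rho^{-2}),&|x|<a-1,\\ O(e^{-D}),&|x|\ge a-1,\end{cases}\label{res}\\
|\partial_x^k\La^0|\lesssim\min(1,a/\rho)^2\,\rho^{-k}\qquad(k=1,2).\label{der}
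\end{gather}

\section{The sigma model limit}

\subsection*{The trial field is accurate}

Appendix A proves the Hardy inequality
\begin{equation}\label{hardy}
\|f/\rho\|^2\lesssim\|f\|_K^2+\int_{|x|>a}f_*^2\,dx .
\end{equation}
By (\ref{res}) and (\ref{fixedp}), $\delta\in L^2$. We apply (\ref{agmon}) with $w=\min(1,4\rho/a)^\beta$ and $0\le\beta\le1/4$. This weight equals $1$ on $|x|\le3a/4$. Its logarithm has gradient at most $\beta/\rho$, so
\[
\big(w(\zeta)-w(\zeta')\big)^2\lesssim\beta^2\,(1+|\zeta-\zeta'|)^4\,\frac{w(\zeta)w(\zeta')}{\rho(\zeta)\rho(\zeta')}.
\]
The last term of (\ref{agmon}) is therefore $O(\beta^2\|w\delta/\rho\|^2)$, with a constant that depends only on $N$. By (\ref{res}) and (\ref{tail}),
\[
\|\rho w\cR(\La^0)\|^2\lesssim a^{-2\beta}\sum_j\jb^{\,-2}\int\rho^{2\beta-2}dx\lesssim a^{-2\beta},\qquad
\int_{|x|>a}w^2\delta_*^2\,dx\lesssim a^{-2\beta}.
\]
Choose $\beta=\beta(N)>0$ so small that (\ref{hardy}) allows the $\beta^2$ term to be absorbed. The Cauchy--Schwarz inequality then gives
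\begin{equation}\label{close}
\|w\delta\|_K^2+\cM_w+\|w\delta/\rho\|^2\lesssim a^{-2\beta}.
\end{equation}
The same argument with $\beta=0$ gives $\|\delta\|_K+\|\delta/\rho\|\lesssim1$. Together with (\ref{tail}), this shows that $\int\La_*\lesssim a^{3/2}$, so the error in (\ref{poh}) is exponentially small in $a$.

We now bound the terms of (\ref{comp}).
\begin{itemize}
\item The residual term is at most $O(a^{-1})\|\rho w\cR(\La^0)\|\,\|w\delta/\rho\|=O(a^{-1-2\beta})$. The term containing $D$ is exponentially small, since $D\le r^{1/2}$ on the support of $\chi'$.
\item In the commutator, the first-order Taylor term cancels because $H$ is even. By (\ref{der}), $[K,\chi]\partial_x\La^0=O(\rho^{-3})$ on $|x|\le2a/3$, and it is exponentially suppressed elsewhere. The norm of $\rho^{-2}$ over $|x|\le2a/3$ is $O(a^{-1})$. So this term is $O(a^{-1-\beta})$.
\item By (\ref{rem}) and (\ref{close}), ${\rm Rem}=O(a^{-1-2\beta})$.
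\end{itemize}
Consequently
\begin{equation}\label{step}
-\frac{\pi^2}6\,c_p(r)=\cE(\La^0)+O(a^{-1-\beta}).
\end{equation}

\subsection*{Evaluation of $\cE(\La^0)$}

Define the lattice and continuum densities
\[
v_j[t]=\tfrac12\nabla t_j\cdot C\nabla t_j+\sum_b{\rm Li}_2\big(e^{-(Ct_j)_b}\big),\qquad
v[t]=\tfrac12\partial_jt\cdot C\partial_jt+\sum_be^{-(Ct)_b}.
\]
The sum over $b$ is omitted in $v_0$. For $\tilde t$ and $\tilde t^c$ it runs only over $2\le b\le N-2$. Let $t^\infty$ and $t^{\infty,c}$ be the $p\to\infty$ limits of $t^z$ and $t^{z,c}$. Appendix B shows that
\begin{equation}\label{eval}
\cE(\La^0)=\sum_{j\ge0}\big(v_j[\tilde t\,]-v_j[t^\infty]\big)-\frac{\pi^2}3+\int\chi'(x)\,J(x)\,dx+O(a^{-2}\ln a),
\end{equation}
where
\[
J=2\delta_{N,2}\,e^{-u_*}+\int_0^\infty\Big\{1_{j<p}\Big(v[t^c]-\tfrac12\partial_xt^c\cdot C\partial_xt^c-v[t^{z,c}]\Big)-v[\tilde t^c]+v[t^{\infty,c}]\Big\}\,dj .
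\]

The layers produce the central charge. Summation by parts gives $\sum_jv_j[t^\infty]=\sum_{b,j}\cL(1/(1+z_{b,j}))$ at $p=\infty$. At finite $p$, by (\ref{kir}), the latter sum is $\frac{\pi^2}6N(N-1)\frac{p-1}{p+N}$. Its terms are symmetric under $j\to p-j$, and $1/(1+z_{b,j})\lesssim\jb^{\,-2}$. Dominated convergence therefore gives $\sum_jv_j[t^\infty]=\frac{\pi^2}{12}N(N-1)$. The same formula with $N-2$ in place of $N$ applies to $\tilde t$. The first two terms of (\ref{eval}) thus add up to
\begin{equation}\label{const}
\frac{\pi^2}6\Big[\frac{(N-2)(N-3)}2-\frac{N(N-1)}2-2\Big]=-\frac{\pi^2}6(2N-1).
\end{equation}

The bulk produces the logarithm. Write $\partial=\frac12(\partial_x-i\partial_j)$. For any solution of (\ref{toda}), the stress tensor $\cT[t]=\frac12\partial t\cdot C\partial t+\sum_b\partial^2t_b$ is holomorphic, and
\begin{equation}\label{stress}
v[t]-\tfrac12\partial_xt\cdot C\partial_xt=-4\,{\rm Re}\,\cT[t]-2\,\partial_j^2\sum_bt_b .
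\end{equation}
Both statements follow by substituting (\ref{toda}). For $t^{\infty,c}$ and $\tilde t^c$, (\ref{stress}) holds with $\cT=0$.

Insert $t^c=t^{z,c}+g(\sigma)$ and $t_b^{z,c}=b(N-b)\ln(h\sin\sigma)+{\rm const}$, using $\partial\sigma=\omega'/2i$ and $\partial\ln h=-\omega''/2\omega'$. The terms with $\omega''$ cancel, leaving
\[
\cT[t^c]-\cT[t^{z,c}]=-\frac{\omega'^2}4\Big[\sum_b\big(g_b''+2\cot\sigma\;g_b'\big)+\tfrac12\,g'\cdot Cg'\Big].
\]
The bracket is real and holomorphic, hence constant. Letting $\sigma\to0$ in (\ref{g}) gives its value,
\[
\frac3{N+1}\sum_bb(N-b)=\frac{N(N-1)}2 .
\]

Consider the total derivatives that (\ref{stress}) contributes to $J$. They leave no term at $j=p$, where $\partial_jg=0$, and none at infinity. At $j=0$ we use $g+t^{\infty,c}_{}-\tilde t^c=u-b(N-b)\ln(\jh/j)$. The boundary term is $2\sum_b\partial_ju_b(x,0)$, which cancels $2\delta_{N,2}e^{-u_*}$ by (\ref{bc}). Therefore
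\[
J=\frac{N(N-1)}2\,{\rm Re}\int_0^p\omega'(x+ij)^2\,dj .
\]
Because $\omega'^2$ is real on both edges of the strip, $J$ is independent of $x\in(-a,a)$. At $x=0$, with $\alpha=\pi a/p=N\ell/p$,
\begin{equation}\label{J}
J=\frac{N(N-1)}2\,\frac\pi p\int_0^\pi\frac{\sinh^2\alpha\;d\phi}{(\cosh\alpha-\cos\phi)^2}=\frac{\pi^2N(N-1)}{2p}\coth\alpha .
\end{equation}
Equations (\ref{step}), (\ref{eval}), (\ref{const}) and (\ref{J}) prove (II).

\subsection*{Removing the truncation}

Fix a small $r$. The bound $\|\delta/\rho\|\lesssim1$ and the explicit form of $\La^0$ show that each $t_j=G*\La_j$ is bounded by a polynomial in $x$, uniformly in $p$. By monotonicity in $r$, this remains true for all larger $r$.

The functions $t_j$ increase with $p$. Their limit solves (\ref{Tform}) with $p=\infty$ by monotone convergence, and hence gives a solution of the untruncated equations (\ref{tba}). It is the smallest non-negative solution of (\ref{Tform}), since any other one dominates all the iterates. The integrals (\ref{cdef}) converge to $c_\infty(r)$ for the same reason. The error in (\ref{main}) is uniform in $p$, so letting $p\to\infty$ proves (III).

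The region $p<\varepsilon\ell$ is also under control. There, by (I), $c_p(r)$ lies between its value at $\ell=p/\varepsilon$ and ${\bf c}_{(N,p)}$. Using (\ref{main}) and (\ref{coset}) and then letting $\varepsilon\to0$, we obtain
\begin{equation}\label{unif}
2N-1-c_p(r)\ \sim\ \frac{3N(N-1)}p\coth\frac{N\ell}p
\end{equation}
as $p$ and $\ell$ tend to infinity in any manner.

\section{Conclusions}

We have shown that the TBA of the $\CP^{N-1}\times U(1)$ sigma model reaches the central charge $2N-1$ in the physical order of limits, and we have computed the leading correction. For the $AdS_4\times\CP^3$ string,
\[
c_\infty(r)=7-\frac9{\ln(1/mR)}+O\big(\ln^{-1-\beta}(1/mR)\big).
\]

The following comparisons are not part of the proofs. On a target of constant scalar curvature ${\sf R}$, perturbation theory gives $c=\dim-\frac32\alpha'{\sf R}+\dots$ \cite{FOZ,Ts}. At one loop the $\CP^{N-1}$ metric runs as $\ell\alpha'{\rm Ric}$, and the $U(1)$ radius stays finite \cite{BR}. Hence $\alpha'{\sf R}=2(N-1)/\ell$, in agreement with (\ref{sigma}).

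The right side of (\ref{unif}) is a power series in $r^{2N/p}$. Conformal perturbation theory predicts powers of $r^{4(1-\Delta)}$. So (\ref{unif}) agrees at large $p$ with the dimension $\Delta=1-N/2(p+N-1)$ proposed in \cite{FFPT}. The conjectured periodicity of the Y-system, from which that dimension was inferred, is not used here.

Our exponent $\beta$ is not optimal, and we have not proved the two-loop term. The construction does suggest its value. The profiles $t^\infty$ and $\tilde t$ are centred at $j=-N/2$ and $j=-(N-2)/2$, so the effective boundary has a step of unit height at $x=\pm a$. Including the steps in the conformal map would replace $\ell$ by $\ell+N^{-1}\ln\ell$, which is the two-loop running of \cite{BR} at the integrable point. A proof would need estimates with $\beta=1$.

\appendix
\section{The kernels and the Hardy inequality}

The poles of $\hat G$ lie in $|{\rm Im}\,q|\ge\pi/N$, and $\hat G$ decays exponentially in ${\rm Re}\,q$. This gives the stated decay of $H$ and $H'$. Summation by parts yields
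\begin{equation}\label{form}
\bar f\cdot\hat Kf=\sum_{j=1}^{p-1}\bar f_j\cdot\hat Pf_j+\hat M|f_*|^2+\sum_{j=0}^{p-1}\nabla\bar f_j\cdot\hat G\,\nabla f_j,
\end{equation}
where
\[
\hat P=1-C\hat G=(2\cosh q-2)\hat G,\qquad \hat M=2-e\cdot\hat Ge=2-\frac{2\cosh(\frac N2-1)q}{\cosh\frac N2q}.
\]
Both $\hat P$ and $\hat M$ are $\gtrsim q^2/(1+q^2)$, which controls the first term of $\cN$. The second term of $\cN$ is controlled by $\hat G\gtrsim1$ for $|q|\le1$, and by $\hat P,\hat M\gtrsim1$ for $|q|\ge1$. This proves (\ref{coer}).

For (\ref{hardy}) it suffices to treat the point $\zeta=a$. Extend $f$ by zero to $j\ge p$, and let $F(k,j)$ be the mean of $f_j$ over $[a+k,a+k+1]$. The squared norm of $f-F$ is $O(\cN(f))$. So is the sum of $|F-F'|^2$ over all edges of the lattice $\mathbb Z\times\mathbb Z_{\ge0}$, where $F,F'$ are the values at the two ends of an edge.

The sets $\Gamma_k=\{(k',j):\max(|k'|,j)=k\}$ are disjoint paths covering the lattice. The path $\Gamma_k$ has $4k+1$ sites and ends at $(k,0)$, which lies in $x>a$. By Cauchy--Schwarz along the path,
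\[
\sum_{\Gamma_k}|F|^2\lesssim(1+k)^2\sum_{\text{edges of }\Gamma_k}|F-F'|^2+(1+k)\,|F(k,0)|^2 .
\]
Dividing by $(1+k)^2$ and summing over $k$ gives (\ref{hardy}).

\section{Estimates for the trial field}

\subsection*{Geometry}

We may assume that $\rho$ exceeds a large constant, since all quantities are bounded in the remaining region. In this appendix $\partial^k$ denotes any derivative of order $k$ in $x$ and $j$.

By the maximum principle, $\sigma\le\pi(1-j/p)$, and $\sigma$ is at most the angle under which the segment is seen from $\zeta$. Thus $\sigma\lesssim\min(1,a/\rho)$. Since $\sigma$ is constant on each piece of the boundary, Schwarz reflection extends it to a disc of radius $\asymp\rho$ about each point. Cauchy's estimates then give $|\partial^k\sigma|\lesssim\min(1,a/\rho)\rho^{-k}$. We use two regions.

In region I, where $\sigma\le3\pi/4$, we have $\sigma\lesssim\jb/\rho$. Hence
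\begin{equation}\label{regI}
g=O(\jb^{\,2}/\rho^2),\qquad \partial g=O(\jb/\rho^2),\qquad \partial^kg=O\big(\min(1,a/\rho)^2\rho^{-k}\big).
\end{equation}

In region II, where $\sigma\ge\pi/4$, we have $\rho\lesssim a\lesssim p$ and $j\le3p/4$. The formula for $\omega'$ gives $h\asymp\rho$, and $\partial^ku=O(\rho^{-k})$ for $k\ge1$. By (\ref{bc}) and Taylor's formula,
\begin{equation}\label{regII}
(Cu)_b=O(j^2/\rho^2)\quad(2\le b\le N-2),\qquad \partial_ju=O(j/\rho^2)\quad(N\ge3).
\end{equation}
In the end rows, $e^{-(Ct^c)_b}=O(\rho^{-2})$ by (\ref{u}).

Where the two regions overlap, $\jb\asymp\rho$. The product formulae show that $t^z-t^{z,c}=O(1/\jb)$ and $\tilde t-\tilde t^c=O(1/j)$, and each derivative in $j$ gains one more power. So in the overlap $\partial^k(t^0-t^c)=O(\rho^{-1-k})$.

These bounds give (\ref{der}) for the magnons. They also show that $\La^0_{b,j}$ is bounded below by a positive constant. Indeed $(Ct^z)_b$, and $(C\tilde t\,)_b$ in the middle rows, are bounded below and grow like $2\ln\jb$, while the corrections are $O(\jb^{\,2}/\rho^2)$. In the end rows of region II, $\La^0_{b,j}\ge2\ln\rho-O(1)$.

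\subsection*{The residual}

We have $C\hat G=1+O(q^2)$ and $C\hat P=q^2+O(q^4)$, and the kernels decay exponentially. They may therefore be Taylor expanded on the scale $\rho$.

For $|x|<a$, the exponent in the massive equation is
\[
-D+\tfrac12e\cdot G*\La^0_1=u_1(x,1)+O(\rho^{-2})=u_*-\delta_{N,2}e^{-u_*}+O(\rho^{-2}).
\]
Since $e^{-u_*}\asymp\rho^{1-N}$, it follows that $\La_*^0=u_*+O(\rho^{-2})$. For $|x|>a$ the exponent is $-D+O(1)$. This proves the second part of (\ref{res}). Differentiating the massive equation gives (\ref{der}) for $\La^0_*$.

At $j=0$, formula (\ref{trial}) gives $Ct^0_0=u_*e$ on the segment and $Ct^0_0=0$ outside it. Thus $\La^0_0=Ct^0_0+O(\rho^{-2})$. This discrepancy enters the residual only at $j=1$, so
\[
\cR_j(\La^0)=-\partial_x^2t^0_j-\nabla^2t^0_j-L(Ct^0_j)+O(\rho^{-2}/\jb).
\]

Where $\eta=0$, we use the exact equation for $t^z$, and (\ref{toda}) for $t^c$ and $t^{z,c}$. Up to $O(\rho^{-4})$, the first three terms equal
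\[
\big[L(Ct^z)-L(Ct^z+Cg)\big]-e^{-Ct^{z,c}}\big(1-e^{-Cg}\big).
\]
Because $-L'(\La)=1/(e^\La-1)$, the two expressions agree up to a factor $1+O(1/\jb)$. Each is $O(\rho^{-2})$ by (\ref{regI}), so their difference is $O(\rho^{-2}/\jb)$.

Where $\eta=1$, the same argument applies to the middle rows, with $\tilde t$, $u$ and (\ref{regII}). In the end rows $\tilde t_b=0$. The derivative terms then give $e^{-(Ct^c)_b}+O(\rho^{-4})$, while $L((Ct^0)_b)=e^{-(Ct^c)_b}(1+O(1/j))$. The difference is again $O(\rho^{-2}/j)$.

In the overlap, comparison with $t^c$ gives $O(\rho^{-3})$. This completes the proof of (\ref{res}).

\subsection*{The lattice sums}

Only $|x|\le a/2$ enters $\cE(\La^0)$, apart from the exponentially decaying tails of $H$. There $\rho\gtrsim a$.

Expand $B(\La^0)$ in $y=x-x'$, using (\ref{der}) and $\int y^2(2H+yH')\,dy=-\hat K''(0)$. This gives $-\frac14\int\chi'\,\partial_x\La^0\cdot\hat K''(0)\,\partial_x\La^0+O(a^{-2})$. In (\ref{form}), $\hat P''(0)=2C^{-1}$, and the terms with $\hat M''$ and $\hat G''$ contribute $O(a^{-2})$. Replacing the sum over $j$ by an integral costs another $O(a^{-2})$. Hence
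\[
B(\La^0)=-\frac12\int\chi'\int_0^p\partial_xt^c\cdot C\partial_xt^c\,dj\,dx+O(a^{-2}).
\]

By (\ref{res}),
\[
\cV(\La^0)-\cV(\La^z)=\sum_{j=0}^{p-1}\big(v_j[t^0]-v_j[t^z]\big)+2\delta_{N,2}e^{-u_*}-\frac{\pi^2}3+O(a^{-2}).
\]
Subtract $\sum_{j\ge0}(v_j[\tilde t\,]-v_j[t^\infty])$, and compare the $j$-th term with the corresponding continuum density on $[j,j+1]$. Choose $j_0\asymp a$ with $j_0\le p/4$ and $\eta=1$ for $j\le j_0+1$.

For $j\le j_0$, group the terms as $v_j[\tilde t+u]-v_j[\tilde t\,]$ and $v_j[t^z]-v_j[t^\infty]$. The first group consists of $\nabla\tilde t\cdot C\nabla u+\frac12\nabla u\cdot C\nabla u$ and the change in the dilogarithms. By (\ref{regII}) and the bound on the end rows, each of these is $O(a^{-2})$, and differs from its continuum version by $O(a^{-2}/(1+j))$. For $N=2$ we have $\tilde t=0$, so (\ref{regII}) is not needed.

The second group is treated in the same way, with $t^z-t^\infty$ in place of $u$. By (\ref{z}), this function equals $b(N-b)\ln(\jh/j)+O(j/p^2)$, and its difference in $j$ equals the derivative of $b(N-b)\ln(\jh/j)$ up to $O(p^{-2})$.

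For $j>j_0$, the densities $v_j[\tilde t\,]$ and $v_j[t^\infty]$ differ from their continuum versions by $O(j^{-3})$. The difference $v_j[t^0]-v_j[t^z]$ differs from its continuum version by $O(\rho^{-2}/\jb)$. Where $\eta=0$ this follows as before from (\ref{regI}). Elsewhere $\jb\asymp\rho\asymp a$, and each density separately has an error $O(a^{-3})$.

All these errors sum to $O(a^{-2}\ln a)$, uniformly in $p\ge\varepsilon\ell$. This proves (\ref{eval}).

\end{document}
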